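# A necessary and sufficient condition for the scaling limit of the peeling process

Claude

*Autonomous unpublished manuscript*

**Abstract.** Budd found the joint scaling limit of the perimeter and volume in the peeling of an infinite Boltzmann planar map with regular critical weights. We consider arbitrary critical weights, which may be non-bipartite and may depend on the scale. We give a necessary and sufficient condition for a non-degenerate limit to exist, and we identify all such limits. They correspond bijectively to the critical branching mechanisms of infinite variation. We also determine the order of the explored volume for every critical weight sequence, and we treat the boundary index 1/2, where the volume has a scaling limit but the perimeter does not.

## 1. Introduction

### 1.1 Setting

We follow [B]. Let $\mathbf q=(q_k)_{k\ge1}$ be an admissible critical sequence of face weights, with $q_k>0$ for some $k\ge3$. Let $W^{(l)}$ and $W^{(l)}_\bullet$ be the partition functions of maps and of pointed maps with root face degree $l$. There are $c>2$ and $r\in(-1,1]$ such that
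$$\sum_{l\ge0}W_\bullet^{(l)}z^{-l-1}=\big((z-c)(z+rc)\big)^{-1/2},$$
and $r=1$ exactly when $\mathbf q$ is bipartite. Define a probability law $\nu$ on $\mathbb Z$ by
$$\nu(k)=q_{k+2}c^k\quad(k\ge-1),\qquad \nu(k)=2W^{(-k-2)}c^k\quad(k\le-2).$$
For $j=0,1,2$ define $h_j:\mathbb Z\to[0,\infty)$ by
$$\sum_k h_j(k)z^k=z^j(1-z)^{-j-1/2}(1+rz)^{-1/2},$$
and write $h=h_1$. Thus $h_{j+1}(k)=\sum_{i<k}h_j(i)$.

Let $(l_i,V_i)_{i\ge0}$ be the perimeter and the number of fully explored vertices in any lazy peeling of the infinite $\mathbf q$-Boltzmann map, with $(l_0,V_0)=(2,0)$. Convergence of processes is in law for the Skorokhod $J_1$ topology on $[0,\infty)$.

### 1.2 Previous results

The joint scaling limit of $(l,V)$ is known in the following cases.

* Curien and Le Gall [CL] proved it for the face-by-face peeling of uniform triangulations and quadrangulations.
* Budd [B, Theorem 3] proved it for regular critical $\mathbf q$, that is, when $\nu(k)$ decays exponentially as $k\to+\infty$. For the perimeter alone he needs only $\sum_{k>0}k^{3/2}\nu(k)<\infty$. In [B, §6.1] he conjectures stable limits for non-bipartite weights with heavy tails.
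* Budd and Curien [BC, Theorem 3.6] proved it for bipartite weights with $\nu(2k)\sim Ck^{-a}$, where $3/2<a<5/2$.
* The most general version I know is in Curien's book [Cu]. It covers bipartite weights of type $a\in(3/2,5/2]$, meaning $W^{(2l)}\sim Cc^{2l}l^{-a}$.

These are all sufficient conditions, with pure power normalizations and stable limits. Other behaviour does occur. For instance, logarithmic corrections appear in $O(2)$ gaskets [K]. Kortchemski and Marzouk [KM] construct metric spaces from general branching mechanisms and expect them to exhaust the scaling limits of Boltzmann maps. Theorem 1 proves a counterpart of this expectation for the peeling process of critical maps.

### 1.3 Results

The relevant function of $\mathbf q$ is
$$\chi_{\mathbf q}(\lambda)=\frac32\sum_{k\ge1}\nu(k)\,h_2(k+1)\,\frac{1-e^{-\lambda k}}{k}.\tag{1}$$
It is bounded, because $h_2(k+1)\le kh(k+1)$ and criticality means $\sum_{k\ge0}\nu(k)h(k+1)=1$.

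A *scheme* is a sequence $(\mathbf q_n,a_n,t_n)$ with $\mathbf q_n$ critical, $a_n,t_n\to\infty$ and $\inf_n r_n>-1$. The last condition is automatic for bipartite weights, and for weights not depending on $n$. Put
$$\kappa_n=t_n\sqrt{\frac{1+r_n}{a_n}},\qquad \chi_n(\lambda)=\kappa_n\chi_{\mathbf q_n}(\lambda/a_n),\qquad v_n=\frac{4t_n\sqrt{a_n}}{c_n^2\sqrt{1+r_n}}.\tag{2}$$

Let $\mathcal B$ be the set of *unbounded* functions of the form
$$\chi(\lambda)=d\lambda+\int_{(0,\infty)}(1-e^{-\lambda x})\,\Pi(dx),\qquad d\ge0,\quad \int(1\wedge x)\,\Pi(dx)<\infty,$$
with $\Pi$ a positive measure. Their primitives $\psi(\lambda)=\int_0^\lambda\chi$ are exactly the critical branching mechanisms of infinite variation.

Let $B$ be a random variable with $\mathbb P(B>x)=\sqrt{1-x}$ on $[0,1]$, so that $\mathbb EB=2/3$. Using principal square roots, set
$$\Phi(\lambda)=\mathbb E\,\chi(\lambda B),\qquad 
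\Psi(\theta,p)=\sqrt{i\theta}\;\Phi(-i\theta)+\int_0^{\psi^{-1}(p)}\frac{\chi(u)\,du}{2\sqrt{u+i\theta}}.\tag{3}$$

We will show that each $\chi\in\mathcal B$ defines the following objects.

* A Lévy process $(X,Z)$ with $\mathbb E\,e^{i\theta X_t-pZ_t}=e^{-t\Psi(\theta,p)}$.
* For $x>0$, a probability law $\mathbf P^\chi_x$ whose density on $[0,T]$, with respect to the law of $(x+X,Z)$, is
$$\sqrt{(x+X_T)/x}\;\mathbf 1\{\inf\nolimits_{t\le T}(x+X_t)>0\}.\tag{4}$$
* The weak limit $\mathbf P_0^\chi=\lim_{x\downarrow0}\mathbf P_x^\chi$.

**Theorem 1.** *For any scheme, the following are equivalent.*

*(i) $\chi_n$ converges pointwise to some $\chi\in\mathcal B$.*

*(ii) $(l_{\lfloor t_nt\rfloor}/a_n)_{t\ge0}$ converges to a process that almost surely spends zero Lebesgue time at $0$.*

*In this case*
$$\Big(\frac{l_{\lfloor t_nt\rfloor}}{a_n},\frac{V_{\lfloor t_nt\rfloor}}{v_n}\Big)_{t\ge0}\Longrightarrow\mathbf P_0^\chi,\tag{5}$$
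*and the law of the limiting perimeter determines $\chi$. Moreover, there is a single critical sequence $\mathbf q$ for which every $\chi\in\mathcal B$ is obtained by a suitable choice of $(a_n,t_n)$.*

Now fix $\mathbf q$ and take $t_n=n$. Define $b_n$ as the unique solution of
$$n\sqrt{1+r}\;\chi_{\mathbf q}(1/b_n)=\sqrt{b_n}.$$
In the next two theorems, $v_n$ is given by (2) with $a_n=b_n$.

**Theorem 2.** *Let $\mathbf q$ be critical. Condition (ii) holds with $t_n=n$ for some $a_n\to\infty$ if and only if*
$$x\mapsto\sum_{1\le k\le x}k^{3/2}\nu(k)\ \text{ is regularly varying of index }\tfrac32-\alpha\text{ for some }\alpha\in(\tfrac12,\tfrac32].\tag{6}$$
*Then (5) holds with $a_n=b_n$ and $\chi(\lambda)=\lambda^{\alpha-1/2}$. The sequences $b_n$ and $v_n$ are regularly varying of indices $1/\alpha$ and $1+1/(2\alpha)$. The unconditioned $\nu$-walk, with the same scaling, converges to $X$, which is strictly $\alpha$-stable with positivity parameter $1-1/(2\alpha)$.*

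Condition (6) holds if $\nu([k,\infty))\sim Ck^{-\alpha}$, so this includes the conjecture of [B, §6.1]. It also holds, with $\alpha=3/2$, whenever $\sum_{k>0} k^{3/2}\nu(k)<\infty$. Thus Budd's exponential moment assumption is replaced by the optimal one.

**Theorem 3.** *(a) For every critical $\mathbf q$, the sequences $V_n/v_n$ and $\chi_{\mathbf q}(1/l_n)/\chi_{\mathbf q}(1/b_n)$ are tight in $(0,\infty)$.*

*(b) Suppose that $\sum_{k>x}k^{1/2}\nu(k)$ is positive and slowly varying in $x$ (the case $\alpha=1/2$). Then $(V_{\lfloor nt\rfloor}/v_n)_{t\ge0}$ converges to the subordinator with Laplace exponent $\sqrt p$. Moreover $l_n/b_n\to\infty$ in probability, and*
$$\chi_{\mathbf q}(1/l_n)/\chi_{\mathbf q}(1/b_n)\Longrightarrow\mathrm{Uniform}(0,1).$$

In (b) the function $\chi_{\mathbf q}$ is slowly varying, so no linear rescaling of $l_n$ is tight in $(0,\infty)$.

To my knowledge, the necessity statements, the non-stable limits, the non-bipartite heavy-tailed case and Theorem 3 are new.

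The earlier proofs use pointwise asymptotics of $W^{(l)}$, which are not available in this generality. We instead compute the joint transform of one perimeter and volume step, uniformly in $\mathbf q$ (§4–5). One martingale identity (§3) then controls the conditioning and also gives the converse.

## 2. Quoted facts

Let $(\xi,\eta)$ be the following pair. The variable $\xi$ has law $\nu$. If $\xi\ge-1$ then $\eta=0$. If $\xi=-l-2$ with $l\ge 0$, then $\eta$ is the number of vertices of a Boltzmann map with root face degree $l$. The *free walk* $(S_i,N_i)$ starts at $(0,0)$ and has independent steps with this law.

**(F1)** [B, §3.2–3.3.] The functions $h_0$ and $h$ are $\nu$-harmonic on $\mathbb Z_{>0}$. The $\nu$-walk from $x\ge0$ first enters $\mathbb Z_{\le0}$ at the point $0$ with probability $h_0(x)$.

**(F2)** [B, Theorem 2 and the discussion after it.] The process $(l_i,V_i)$ is a Markov chain. From perimeter $x$, it makes the step $(k,v)$ with probability
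$$\frac{h(x+k)}{h(x)}\,\mathbb P(\xi=k,\eta=v).$$
We write $\mathbb P_x$ for this chain started at $(x,0)$, for any integer $x\ge1$.

**(F3)** [B, §6.] For $j\ge0$ put $\mu(j)=\sum_k\nu(k)h_0(k-j)$. By criticality this is a probability law. We have the Wiener–Hopf factorization
$$1-\mathbb Ee^{i\theta\xi}=\Big(1-\sum_j\mu(j)e^{i\theta j}\Big)\sqrt{1-e^{-i\theta}}\,\sqrt{1+re^{-i\theta}}.$$

**(F4)** [MM], [M], in the form given in [B, Appendix A]. Write $U'(z)=\sum_kq_kz^{k-1}$ and $w=y+2s\cos\omega$. Let $\langle\cdot\rangle$ denote the average over $\omega\in[0,\pi]$. A weight sequence is admissible if and only if
$$y=\langle U'(w)\rangle,\qquad s^2=1+s\langle\cos\omega\;U'(w)\rangle,\qquad K:=\langle(1+\cos\omega)U''(w)\rangle\le1$$
has a solution with $s>0$ and $y\ge0$, where $y=0$ in the bipartite case. This solution is unique, and criticality means $K=1$. It satisfies
$$c=2s+y,\qquad rc=2s-y,\qquad W_\bullet^{(l)}=\langle w^l\rangle.$$
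Finally, $s^2-1$ is the total weight, with all faces weighted, of the rooted pointed maps whose root edge points away from the marked vertex. In the notation of [B], $y=z^\diamond$, $s^2=z^+$, $\langle U'(w)\rangle=f^\diamond$ and $s\langle\cos\omega\,U'(w)\rangle=z^+f^\bullet$.

Throughout we fix $r_0>-1$. **All constants $C$ and error terms in §3–4 are uniform over critical sequences with $r\ge r_0$.**

## 3. Estimates for the peeling chain

For $x\ge1$, let $I_x$ have law $\mathbb P(I_x=j)=h_0(x-1-j)/h(x)$ for $0\le j<x$. Then
$$\mathbb P(I_x\ge j)=h(x-j)/h(x),\qquad \mathbb EI_x=h_2(x)/h(x).$$
Put $m_\lambda(x)=\mathbb Ee^{-\lambda I_x}$ and
$$\Phi_{\mathbf q}(\lambda)=\sum_j\mu(j)(1-e^{-\lambda j})=\sum_{k\ge1}\nu(k)h(k+1)\big(1-m_\lambda(k+1)\big).$$

**Lemma 4.** *As $x\to\infty$, uniformly, $h(x)\sim2\sqrt{x/(\pi(1+r))}$ and $I_x/x\Rightarrow B$. As $\lambda\downarrow0$, uniformly,*
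$$\Phi_{\mathbf q}(\lambda)=(1+o(1))\,\mathbb E\chi_{\mathbf q}(\lambda B).\tag{7}$$

*Proof.* Let $x\to\infty$ and $r\to r_*\in[r_0,1]$. The Laplace transform of the measure $x^{-1/2}\sum_kh_0(k)\delta_{k/x}$ tends to $((1+r_*)\lambda)^{-1/2}$. The continuity theorem gives the asymptotics of $h$, and compactness of $[r_0,1]$ gives uniformity. The claim on $I_x$ follows.

For (7), write $I=I_{k+1}$. The ratio of the coefficients of $\nu(k)$ on the two sides is
$$\frac{\mathbb E(1-e^{-\lambda I})}{\mathbb E(\lambda I)}\Big/\frac{\mathbb E(1-e^{-\lambda kB})}{\mathbb E(\lambda kB)}.$$
It suffices to show that this tends to $1$ along any sequence of triples $(\lambda,k,r)$ with $\lambda\to0$. Passing to a subsequence, there are two cases.

If $\lambda k\to0$, both fractions tend to $1$. If $\lambda k$ is bounded below by a positive constant, then $k\to\infty$, and the distribution function of $I/k$ converges uniformly to that of $B$. The numerators then differ by $o(1)$ and are bounded away from zero, while the denominators are equivalent. ∎

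By concavity and monotonicity, $\frac23\chi_{\mathbf q}(\lambda)\le\mathbb E\chi_{\mathbf q}(\lambda B)\le\chi_{\mathbf q}(\lambda)$. For a scheme, put $\Phi_n(\lambda)=\kappa_n\Phi_{\mathbf q_n}(\lambda/a_n)$. By (7) and dominated convergence,
$$\chi_n\to\chi\text{ on }(0,\infty)\quad\text{implies}\quad\Phi_n\to\Phi,\quad\text{with }\tfrac23\chi\le\Phi\le\chi.\tag{8}$$

**Lemma 5.** *Let $G_x(k,\lambda)=\mathbb E_x\sum_{i<k}e^{-\lambda(l_i-1)}/h(l_i)$. For $\lambda>0$ and any bounded stopping time $k$,*
$$\Phi_{\mathbf q}(\lambda)\,G_x(k,\lambda)=m_\lambda(x)-\mathbb E_xm_\lambda(l_k).\tag{9}$$
*For $y\ge1$, integers $k\ge1$, and $R$ larger than a constant,*
$$\mathbb E_x\sum_{i\ge0}\frac{\mathbf 1\{l_i\le y\}}{h(l_i)}\le\frac e{\Phi_{\mathbf q}(1/y)},\qquad \mathbb E_x\#\{i:l_i\le y\}\le\frac{C\sqrt y}{\Phi_{\mathbf q}(1/y)},\tag{10}$$
$$\mathbb P_x\Big(\max_{i\le k}l_i\ge R\Big)\le C\Big(\frac xR+\frac{\Phi_{\mathbf q}(1/R)}{\Phi_{\mathbf q}(1/y)}+\frac{k\,\Phi_{\mathbf q}(1/R)}{\sqrt y}\Big),\tag{11}$$
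$$\mathbb P\Big(\max_{i\le k}|S_i|\ge R\Big)\le\frac{Ck\,\Phi_{\mathbf q}(1/R)}{\sqrt R}.\tag{12}$$
*Under every $\mathbb P_x$, the variable $V_k$ is stochastically dominated by $N_k$.*

*Proof.* Extend $\mu$ by zero to the negative integers. By (F1) and the definition of $\mu$, for all $z\in\mathbb Z$,
$$\sum_k\nu(k)h_0(z+k)-h_0(z)=\mu(-z)-\mathbf 1\{z=0\}.$$
Take $z=x-1-j$, multiply by $e^{-\lambda j}/h(x)$ and sum over $j\ge0$. This gives
$$\mathbb E_xm_\lambda(l_1)-m_\lambda(x)=-\Phi_{\mathbf q}(\lambda)e^{-\lambda(x-1)}/h(x).$$
Optional stopping gives (9). Taking $\lambda=1/y$ and using $h(x)\asymp\sqrt x$ gives (10).

For (11), apply (9) with $\lambda=1/R$, stopping at time $k$ or on reaching $[R,\infty)$. We have $1-m_{1/R}(x)\le x/R$. By Lemma 4, $1-m_{1/R}$ is bounded below by a positive constant on $[R,\infty)$. Finally, (10) gives $G_x(k,0)\le e/\Phi_{\mathbf q}(1/y)+Ck/\sqrt y$. These three bounds give (11).

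Since $|1-e^{iu}|\le C(1-e^{-|u|})$, (F3) gives $|1-\mathbb Ee^{i\theta S_j}|\le Cj\sqrt{|\theta|}\,\Phi_{\mathbf q}(|\theta|)$. The truncation inequality for characteristic functions and Etemadi's maximal inequality give (12).

Lastly, $\eta>0$ forces $\xi<0$, and $h$ is nondecreasing. So for $v\ge1$ the conditional probability of a volume step $v$ is at most $\mathbb P(\eta=v)$. This gives the domination. ∎

The next lemma is the classical decomposition at the minimum (compare [Ch], [CD1]), with the volume included.

**Lemma 6.** *Under $\mathbb P_x$, $\min_il_i$ has the law of $1+I_x$. If $\sigma$ is the first time the minimum is attained, then $(l_{\sigma+i}-l_\sigma+1,\,V_{\sigma+i}-V_\sigma)_{i\ge0}$ has law $\mathbb P_1$.*

*Proof.* Let $p_j=\mathbb P_j(\min l=j)$. By (F1) and (F2), the chain from $x\ge j$ first enters $[1,j]$ at $j$ with probability $h_0(x-j)h(j)/h(x)$. Hence
$$\sum_{j=1}^xh_0(x-j)h(j)p_j=h(x)=\sum_{j=1}^xh_0(x-j).$$
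By induction on $x$, we get $h(j)p_j=1$ for all $j$. This proves the first claim.

Start at $j$ and condition on $\min l=j$. Consider a finite path that stays at or above $j$ and ends at perimeter $j+z$. Its conditional probability is its free probability multiplied by
$$\frac{h(j+z)}{h(j)}\cdot\frac{h(z+1)}{h(j+z)}\cdot\frac1{p_j}=\frac{h(z+1)}{h(1)}.$$
The strong Markov property at the first entrance to $[1,j]$ completes the proof. ∎

## 4. Adding a weight per vertex

For $g\in(0,1]$, let $W_g^{(l)}$ be the partition function with an extra weight $g$ per vertex. By Euler's formula, the sequence $(g^{(k-2)/2}q_k)_k$ is admissible. Multiply its solution in (F4) by $\sqrt g$ and call the result $(y,s)=(y(g),s(g))$. With $U'$ still built from $\mathbf q$, we obtain
$$y=\langle U'(w)\rangle,\qquad s^2=g+s\langle\cos\omega\,U'(w)\rangle,\qquad\partial_gW_g^{(l)}=\langle w^l\rangle.\tag{13}$$

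Both $y=\partial_gW_g^{(1)}$ and $s^2$ are power series in $g$ with nonnegative coefficients, convergent at $g=1$. Indeed, $s^2-g$ counts the pointed maps in (F4) with a weight $g$ per unmarked vertex. In particular $s(0+)=0$. Set
$$\gamma_\pm=2s\pm y,\qquad\rho=\gamma_-/\gamma_+,\qquad\gamma_+=ce^{-\lambda}.$$
The function $\gamma_+$ is continuous on $(0,1]$ and has positive derivative on $(0,1)$. Also $\gamma_+(1)=c$ and $\gamma_+(0+)\le y(1)\le(1-r_0)c/2$. So we may use $\lambda$ as the parameter on an interval $[0,\lambda_0]$, with $\lambda_0>0$ depending only on $r_0$.

**Lemma 7.** *For $\lambda_0$ small enough and $0<\lambda\le\lambda_0$, uniformly,*
$$\rho=r+O(\lambda),\qquad-\frac{dg}{d\lambda}=(1+O(\lambda))\,\frac{(1+r)c^2}4\,\chi_{\mathbf q}(\lambda).$$

*Proof.* Since $y$ and $s$ are nondecreasing in $g$, we have $0\le y(1)-y(g)\le c-\gamma_+$. As $\rho=1-2y/\gamma_+$, this gives $|\rho-r|\le2(e^\lambda-1)$.

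For $g<1$ we have $|w|\le\gamma_+<c$, and $U'$ has radius of convergence at least $c$. We may therefore differentiate under the averages. Put $A_0=\langle U''(w)\rangle$ and $A_1=\langle\cos\omega\,U''(w)\rangle$. These are power series in $(y,s)$ with nonnegative coefficients. Integration by parts gives
$$\langle\cos\omega\,f(w)\rangle=2s\langle\sin^2\omega\,f'(w)\rangle.\tag{14}$$
Differentiating the first two equations of (13) in $g$, and using (14), yields
$$(1-A_0)y'=2A_1s',\qquad 2(1-A_0)s'-A_1y'=1/s.$$
Let $K=A_0+A_1$ and $J=1-K$. Adding and subtracting gives
$$\gamma_+'=\frac1{sJ},\qquad\gamma_-'=\frac1{s(J+2A_1)}.\tag{15}$$
Such identities are familiar from matrix models [ACKM]. They show that $J>0$ for $g<1$. Also $J\to0$ as $g\uparrow1$, by criticality and monotone convergence.

Now view $K$ as a function of $(\gamma_+,\gamma_-)$. We have
$$w=\gamma_+\frac{1+\cos\omega}2-\gamma_-\frac{1-\cos\omega}2,\qquad\sum_k\langle w^k\rangle z^k=(1-\gamma_+z)^{-1/2}(1+\gamma_-z)^{-1/2}.\tag{16}$$
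Thus $K=2\partial_{\gamma_+}\langle U'(w)\rangle$. Write $h_2^\rho$ for $h_2$ with $r$ replaced by $\rho$. Differentiating the series in (16) twice gives the first formula below, and (14) gives the second:
$$\gamma_+\partial_{\gamma_+}K=\frac32\sum_{k\ge1}\nu(k)e^{-\lambda k}h_2^\rho(k+1),\qquad
\partial_{\gamma_-}K=-\tfrac12\langle\sin^2\omega\,U'''(w)\rangle=-\frac{A_1}{4s}.$$
By (15) and the identity $4s=(1+\rho)\gamma_+$,
$$\frac{dJ}{d\lambda}=\frac32\sum_{k\ge1}\nu(k)e^{-\lambda k}h_2^\rho(k+1)-\frac{A_1}{(1+\rho)(J+2A_1)}\,J.\tag{17}$$
The fraction multiplying $J$ lies in $[0,1/(2+2\rho)]$, so it is uniformly bounded.

Next, the generating function of $h_2$ gives
$$\partial_rh_2(k)=-\tfrac12\sum_{j\ge0}(-r)^jh_2(k-1-j).$$
Since $h_2$ is nonnegative and nondecreasing, the absolute value is at most $h_2(k)/(2\min(1,1+r))$. Here we use the alternating series bound for $r\ge0$ and the geometric series for $r<0$. Hence $h_2^\rho(k)=(1+O(\lambda))h_2(k)$, uniformly in $k$.

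Equation (17) now reads
$$\frac{dJ}{d\lambda}=(1+O(\lambda))\chi_{\mathbf q}'(\lambda)+O(1)J,\qquad J(0+)=0.$$
Since $\chi_{\mathbf q}'\ge0$, an integrating factor gives $J=(1+O(\lambda))\chi_{\mathbf q}(\lambda)$. Finally, (15) gives $-dg/d\lambda=s\gamma_+J=(1+\rho)\gamma_+^2J/4$. ∎

## 5. The limit of the free walk

**Proposition 8.** *Suppose that, for a scheme, $\chi_n\to\chi$ on $(0,\infty)$, with $\chi$ finite and not identically zero. Put $\psi=\int_0^\cdot\chi$. Then for $\theta\in\mathbb R$ and $p>0$,*
$$t_n\,\mathbb E\big[e^{i\theta\xi/a_n}(1-e^{-p\eta/v_n})\big]\longrightarrow\int_0^{\psi^{-1}(p)}\frac{\chi(u)\,du}{2\sqrt{u+i\theta}}.\tag{18}$$
*Hence $N_{\lfloor t_nt\rfloor}/v_n$ converges to the subordinator whose Laplace exponent, denoted $\Psi(0,p)$, is the right side at $\theta=0$. If also $\chi(0+)=0$, then $(S_{\lfloor t_nt\rfloor}/a_n,N_{\lfloor t_nt\rfloor}/v_n)$ converges to a Lévy process with exponent (3).*

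*Proof.* Let $g_n(u)$ be the value of $g$ at $\lambda=u/a_n$. By Lemma 7 and (2),
$$-v_n\,g_n'(u)=(1+o(1))\chi_n(u),\tag{19}$$
uniformly for bounded $u$. Thus $v_n(1-g_n(u))\to\psi(u)$. The function $\psi$ is an increasing bijection of $[0,\infty)$. It follows that $v_n\to\infty$, and that $e^{-p/v_n}=g_n(u_n)$ for some $u_n\to\psi^{-1}(p)$.

With $z=ce^{i\theta}$, the definition of $(\xi,\eta)$, together with (13) and (16), gives
$$\mathbb E[e^{i\theta\xi}(1-g^\eta)]=2\sum_{l\ge0}\frac{W^{(l)}-W_g^{(l)}}{z^{l+2}}=\frac2{z^2}\int_g^1\frac{d\tilde g}{\sqrt{1-\gamma_+(\tilde g)/z}\,\sqrt{1+\gamma_-(\tilde g)/z}}.$$
Fubini's theorem applies because $\sum_lW^{(l)}c^{-l}<\infty$.

Replace $\theta$ by $\theta/a_n$ and substitute $\tilde g=g_n(u)$. By Lemma 7, the product of the square roots is
$$(1+o(1))\sqrt{(1+r_n)(u+i\theta)/a_n},$$
uniformly for $0<u\le u_n$. By (19) and (2), the left side of (18) therefore equals
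$$\int_0^{u_n}(1+o(1))\frac{\chi_n(u)\,du}{2\sqrt{u+i\theta}}.$$
The integrand is $O(u^{-1/2})$, so dominated convergence proves (18).

Suppose now that $\chi(0+)=0$. By (8), the compound Poisson laws with Laplace exponents $\Phi_n$ converge weakly to the law with Laplace exponent $\Phi$. Their characteristic exponents therefore converge, that is, $\Phi_n(-i\theta)\to\Phi(-i\theta)$. By (F3),
$$t_n(1-\mathbb Ee^{i\theta\xi/a_n})\to\sqrt{i\theta}\,\Phi(-i\theta).$$
Adding (18) gives $t_n(1-\mathbb Ee^{i\theta\xi/a_n-p\eta/v_n})\to\Psi(\theta,p)$.

In both cases the limiting exponent tends to zero at the origin. The continuity theorem gives convergence at time $1$. For random walks, this implies functional convergence to the corresponding Lévy process, by Skorokhod's theorem [Ka, Theorem 16.14]. ∎

*Comparison with [B].* The integral in (18) can be rewritten as
$$\int_0^\infty\frac{e^{-i\theta x}}{2\sqrt{\pi x}}\int_0^{\psi^{-1}(p)}e^{-ux}\chi(u)\,du\,dx.$$
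With Budd's perimeter normalization in the regular case, $\chi(u)=3u/2$. The expression becomes
$$\int_0^\infty e^{-i\theta x}\,\frac{3x^{-5/2}}{4\sqrt\pi}\,\big(1-(1+x\zeta)e^{-x\zeta}\big)\,dx,\qquad\zeta=\sqrt{4p/3}.$$
This agrees with his jump density and his law for the swallowed volume, since $v_n$ is $3/2$ times his volume normalization.

## 6. Proof of Theorem 1: sufficiency

Invariance principles for conditioned walks appear in [CC] and [CD2]. We give a direct argument that includes the volume. Assume (i), and let $Q_n^x$ be the law of the rescaled pair in (5) under $\mathbb P_x$.

If $x_n/a_n\to x\ge0$, then (8) and (11) give, for all $M,y,T>0$,
$$\limsup_n\mathbb P_{x_n}\Big(\max_{i\le Tt_n}l_i\ge Ma_n\Big)\le C\Big(\frac xM+\frac{\Phi(1/M)}{\Phi(1/y)}+\frac{T\Phi(1/M)}{\sqrt y}\Big).\tag{20}$$
The right side tends to zero as $M\to\infty$, because $\Phi(0+)=0$.

**Step 1: if $x_n/a_n\to x>0$, then $Q_n^{x_n}\Rightarrow\mathbf P_x^\chi$.** Fix $T$. Choose continuous $[0,1]$-valued functions $H_M$ of the infimum and supremum of the first coordinate on $[0,T]$, increasing in $M$. We require $H_M=1$ if that coordinate stays in $[1/M,M]$, and $H_M=0$ if it leaves $[1/(2M),2M]$.

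On the support of $H_M$, the density of the chain with respect to the free walk converges uniformly to (4), by Lemma 4. So for bounded continuous $F$, Proposition 8 gives
$$Q_n^{x_n}(FH_M)\to\mathbb E\Big[(FH_M)(x+X,Z)\sqrt{(x+X_T)/x}\Big].$$
By (20) and Lemma 6, $\limsup_nQ_n^{x_n}(1-H_M)\to0$ as $M\to\infty$. Letting $M\to\infty$ shows that (4) is a probability density and that convergence holds on $[0,T]$. The limits have no fixed discontinuities. They are therefore consistent in $T$, and convergence holds on $[0,\infty)$.

**Step 2: if $x_n=o(a_n)$, then $(Q_n^{x_n})$ is tight.** Compact containment follows from (20), the domination of $V$ by $N$, and Proposition 8.

By Aldous's criterion and the strong Markov property, it remains to check the following. If $\delta_n\to0$ and $z_n/a_n$ is bounded, then under $\mathbb P_{z_n}$ the oscillation of the rescaled pair on $[0,\delta_n]$ tends to zero in probability.

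For the volume, this follows from domination. For the perimeter, pass to a subsequence with $z_n/a_n\to z$. If $z>0$, use Step 1. If $z=0$, use (20) with $M$ fixed, letting first $T\downarrow0$ and then $y\downarrow0$. The bound tends to zero because $\Phi$ is unbounded.

**Step 3: identification of the limit.** Let $x_n=o(a_n)$, and let $\sigma$ be as in Lemma 6. Let $\tau$ be the first time the perimeter exceeds $\delta a_n$. By (10),
$$\limsup_n\mathbb E_{x_n}[\tau]/t_n\le C\sqrt\delta/\Phi(1/\delta).$$
By Lemmas 4 and 6, the probability of visiting $[1,x_n]$ after $\tau$ tends to zero. As $\delta$ is arbitrary, $\sigma/t_n\to0$ in probability.

If paths $f_n$ converge to $f$ and $s_n\downarrow0$, then $f_n(s_n+t)-f_n(s_n)\to f(t)-f(0)$ at every continuity point $t$ of $f$. Hence, by Lemma 6 and tightness, $Q_n^{x_n}$ and $Q_n^1$ have the same limit along any subsequence on which either converges.

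Let $Q$ be a subsequential limit of $Q_n^1$, and let $\varepsilon_j\downarrow0$. By Step 1, we can choose $n_j$ in this subsequence, growing so fast that the Prokhorov distance between $Q_{n_j}^{\lceil\varepsilon_ja_{n_j}\rceil}$ and $\mathbf P^\chi_{\varepsilon_j}$ tends to zero. These starting points are $o(a_{n_j})$, so $\mathbf P^\chi_{\varepsilon_j}\Rightarrow Q$. Thus $\mathbf P_0^\chi$ exists and equals every subsequential limit. This proves (5).

Finally, by (10) and Fatou's lemma, the expected time that the limiting perimeter spends below $y$ is at most $C\sqrt y/\Phi(1/y)$. Letting $y\downarrow0$ gives (ii). ∎

## 7. Proof of Theorem 1: necessity

Assume (ii), with limit $Y$. Then $Y_0=0$. Let $\mathcal S$ be the set of $s>0$ at which $Y$ is almost surely continuous and positive. Its complement in $(0,\infty)$ is Lebesgue null. Put
$$\Gamma_n(s,\lambda)=\kappa_n^{-1}G_2(\lfloor st_n\rfloor,\lambda/a_n),\qquad D(s,\lambda)=\mathbb E[1-e^{-\lambda BY_s}],$$
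with $B$ independent of $Y$. By (9) and Lemma 4,
$$\Phi_n(\lambda)\Gamma_n(s,\lambda)\to D(s,\lambda)\qquad(s\in\mathcal S,\ \lambda>0).\tag{21}$$
For $s\in\mathcal S$ we have $D(s,0+)=0$ and $D(s,\infty)=1$. Also $D(s,1)\to0$ as $s\downarrow0$, by right-continuity.

**Compactness.** Fix $s\in\mathcal S$. The rescaled maximum of the perimeter on $[0,s]$ is tight, so $\liminf_n\Gamma_n(s,1)\ge\delta$ for some $\delta>0$. Therefore
$$\limsup_n\Phi_n(\lambda)\le D(s,\lambda)/\delta\qquad(0<\lambda\le1).\tag{22}$$
By (7), $\chi_n(1)$ is bounded. By concavity, every subsequence has a further subsequence along which $\chi_n$ converges on $(0,\infty)$ to some $\chi$.

We work along such a subsequence. The function $\chi$ is a Bernstein function, being a pointwise limit of Bernstein functions. By (8) and (22), $\chi(0+)=0$.

**The limit is nonzero.** Take $s<s'$ in $\mathcal S$ and $\Lambda\ge1$. Splitting the sum according to whether $l_i\le a_n/\Lambda$ gives
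$$\Gamma_n(s',1)-\Gamma_n(s,1)\le e\big(\Gamma_n(s',\Lambda)-\Gamma_n(s,\Lambda)\big)+Cs'\sqrt\Lambda.$$
Suppose that $\Phi_n(1)\to0$. Multiply by $\Phi_n(1)$, and use $\Phi_n(1)\le\Phi_n(\Lambda)$ and (21). This gives
$$D(s',1)-D(s,1)\le e\big(D(s',\Lambda)-D(s,\Lambda)\big).$$
Let $\Lambda\to\infty$ and then $s\downarrow0$. We get $D(s',1)=0$, which contradicts $Y_{s'}>0$. Hence $\Phi(1)>0$.

**The limit is unbounded.** For $\Lambda\ge1$ we have $\Gamma_n(s,\Lambda)\le\Gamma_n(s,1)$. So (21) gives
$$\Phi(\Lambda)\ge\Phi(1)D(s,\Lambda)/D(s,1).$$
Let $\Lambda\to\infty$ and then $s\downarrow0$. This shows $\Phi(\infty)=\infty$, so $\chi\in\mathcal B$.

**The limit is unique.** By (10), the terms with $l_i\le ya_n$ contribute at most $e/\Phi_n(1/y)$ to $\Gamma_n(s,\lambda)$. This tends to zero as $n\to\infty$ and then $y\downarrow0$. Lemma 4 and (ii) therefore give
$$\Gamma_n(s,\lambda)\to\frac{\sqrt\pi}2\,\mathbb E\int_0^se^{-\lambda Y_t}Y_t^{-1/2}\,dt\in(0,\infty).$$
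By (21), the law of $Y$ determines $\Phi$. In turn,
$$\sqrt\lambda\,\Phi(\lambda)=\int_0^\lambda\frac{\chi(u)\,du}{2\sqrt{\lambda-u}}$$
determines $\chi$, as one sees by taking Laplace transforms. All subsequential limits of $\chi_n$ thus coincide. This proves (i), and shows that the law of $Y$ determines $\chi$. ∎

## 8. Realization of all limits, and proof of Theorem 2

**Constructing critical sequences.** Take $r=1$. Let $\nu(k)\ge0$ be given for even $k\ge2$, such that the numbers $f(k)=\nu(k)h(k+1)$ sum to $1$. Define $c$ and $\mathbf q$ by
$$\frac2{c^2}=\frac12-\sum_k\frac{f(k)}{k+2}>0,\qquad q_{k+2}=\nu(k)c^{-k},$$
with all other weights zero. For even $k$,
$$h(k+1)=(k+1)\langle\cos^k\omega\rangle=(k+2)\langle\cos^{k+2}\omega\rangle.$$
So at $y=0$ and $s=c/2$ we have $K=1$ and
$$s\langle\cos\omega\,U'(w)\rangle=2s^2\sum_k\frac{f(k)}{k+2}=s^2-1.$$
By (F4), $\mathbf q$ is critical and has the prescribed values $\nu(k)$. In particular, the hypotheses of Theorems 2 and 3(b) can be satisfied for every stated index.

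Since $h_2(k+1)\asymp kh(k+1)$, we obtain the following. For every nonzero finite measure $\varpi$ on $\{2,4,\dots\}$, there are a critical $\mathbf q$ and a constant $A>0$ with
$$\chi_{\mathbf q}(\lambda)=A\sum_k\varpi(k)(1-e^{-\lambda k}).$$

**End of the proof of Theorem 1.** We imitate Doeblin's construction of universal laws [F, XVII.9]. List the nonzero finitely supported measures on $(0,\infty)$ with rational atoms and masses as $\Pi_1,\Pi_2,\dots$, with each one appearing infinitely often. Put $\chi^{(j)}(\lambda)=\int(1-e^{-\lambda x})\Pi_j(dx)$. Every $\chi\in\mathcal B$ is the pointwise limit of a subsequence of $(\chi^{(j)})$.

First choose $\varepsilon_j\in(0,1]$ with $\sum_{i>j}\varepsilon_i\Pi_i((0,\infty))\le\varepsilon_j/j$. Then choose integers $a_j\uparrow\infty$ such that $a_j\operatorname{supp}\Pi_j$ consists of even integers and
$$\sum_{i<j}\varepsilon_ia_i\int x\,\Pi_i(dx)\le\varepsilon_ja_j/j.$$
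Let $\varpi(k)=\sum_j\varepsilon_j\Pi_j(\{k/a_j\})$, and take the corresponding $\mathbf q$ and $A$. With $t_j=\sqrt{a_j/2}/(A\varepsilon_j)$, definition (2) gives
$$|\chi_j(\lambda)-\chi^{(j)}(\lambda)|\le(1+\lambda)/j.$$
So every $\chi\in\mathcal B$ arises along a subsequence. By §5–6, this also proves that $(X,Z)$ and the laws $\mathbf P_x^\chi$, $x\ge0$, exist for every $\chi\in\mathcal B$. ∎

**Proof of Theorem 2.** Put $T(a)=\sqrt{a/(1+r)}/\chi_{\mathbf q}(1/a)$. Then $T(b_n)=n$, and $T(a)/\sqrt a$ is increasing.

Suppose (ii) holds. By Theorem 1, $\kappa_n\chi_{\mathbf q}(\lambda/a_n)\to\chi(\lambda)$ with $\chi\in\mathcal B$. Thus $T(a_n)\sim n/\chi(1)$. This forces $a_{n+1}/a_n\to1$, and hence $\kappa_{n+1}/\kappa_n\to1$. By the sequential criterion for monotone functions [F, VIII.8, Lemma 3], $\chi_{\mathbf q}$ is regularly varying at $0$, and $\chi(\lambda)=\chi(1)\lambda^\beta$. Since $\chi\in\mathcal B$, we have $\beta\in(0,1]$.

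Conversely, regular variation of $\chi_{\mathbf q}$ with index $\beta\in(0,1]$ gives (i), with $a_n=b_n$ and $\chi(\lambda)=\lambda^\beta$.

By the monotone density theorem and Karamata's theorem [BGT], $\chi_{\mathbf q}$ has index $\beta\in(0,1]$ if and only if
$$\chi_{\mathbf q}'(\lambda)=\tfrac32\sum_{k\ge1}\nu(k)h_2(k+1)e^{-\lambda k}$$
has index $\beta-1$. Lemma 4 gives $h_2(k+1)\sim Ck^{3/2}$. By Karamata's Tauberian theorem, the condition is therefore equivalent to (6) with $\alpha=\beta+1/2$.

The function $T$ then has index $\alpha$, which gives the indices of $b_n$ and $v_n$. The free walk converges by Proposition 8, and
$$\Psi(\theta,0)=\mathbb E[B^\beta]\,|\theta|^\alpha\exp\big(-\tfrac{i\pi}2(\alpha-1)\operatorname{sgn}\theta\big).$$
This is the exponent of a strictly $\alpha$-stable process with positivity parameter $1-1/(2\alpha)$. ∎

## 9. Proof of Theorem 3

We use the scheme $(\mathbf q,b_n,n)$. Then $\chi_n(1)=1$, so $\min(1,\lambda)\le\chi_n(\lambda)\le\max(1,\lambda)$. By (7) and (10), for fixed $\delta\in(0,1]$ and large $n$,
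$$\mathbb E\#\{i:l_i\le\delta b_n\}\le C\sqrt\delta\,n.\tag{23}$$

**Part (a), perimeter.** By (23), the perimeter exceeds $\delta b_n$ by time $n$ with probability at least $1-C\sqrt\delta$. By Lemmas 4 and 6, it later drops below $\delta^2b_n$ with probability at most $\mathbb P(B\le\delta)+o(1)$. Hence $b_n/l_n$ is bounded in probability. So is $\chi_{\mathbf q}(1/l_n)/\chi_{\mathbf q}(1/b_n)$, which is at most $\max(1,b_n/l_n)$.

For $u\in(0,1)$, define $R_n=R_n(u)>b_n$ by
$$\chi_{\mathbf q}(1/R_n)=u\,\chi_{\mathbf q}(1/b_n).$$
The ratio in the theorem is at most $u$ exactly when $l_n\ge R_n$. By (7) and (11) with $y=b_n$, this has probability at most $Cu+o(1)$. So the ratio is tight in $(0,\infty)$.

**Part (a), volume.** It suffices to work along subsequences on which $\chi_n$ converges. The sequence $V_n/v_n$ is bounded in probability, by domination and Proposition 8.

For the lower bound, note that $\Psi(0,p)\to\infty$ as $p\to\infty$, since $\chi\ge1$ on $[1,\infty)$. For large $n$, if $x>\delta b_n$ and $k\ge-\delta b_n/2$, then $h(x+k)/h(x)\ge1/2$. By (12) with one step, $n\,\mathbb P(\xi<-\delta b_n/2)$ is bounded for fixed $\delta$. So (18) gives, for large $n$ and all $x>\delta b_n$,
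$$\mathbb E_x[1-e^{-pV_1/v_n}]\ge L/n,\qquad L=\tfrac12\big(\Psi(0,p)-C_\delta\big),$$
where $C_\delta$ does not depend on $p$.

Take $p$ so large that $L>0$, and let $H=\#\{i<n:l_i>\delta b_n\}$. Successive conditioning gives $\mathbb E\exp(-pV_n/v_n+LH/n)\le1$. Therefore, by (23),
$$\mathbb P(V_n\le v_n/p)\le\mathbb P(H<n/2)+e^{1-L/2}\le C\sqrt\delta+e^{1-L/2}.$$
Choosing $\delta$ small and then $p$ large proves (a).

**Part (b): the perimeter is much larger than $b_n$.** The function $\chi_{\mathbf q}$ is the Laplace exponent of a finite measure whose tail is equivalent to $C\sum_{k>x}k^{1/2}\nu(k)$. It is therefore slowly varying at $0$ [BGT, Corollary 8.1.7]. Thus $\chi_n\to1$ and $\Phi_n\to1$ on $(0,\infty)$, and $\Phi_{\mathbf q}\sim\chi_{\mathbf q}$ at $0$.

By (10), $l_k\to\infty$ almost surely. Letting $k\to\infty$ in (9) gives
$$\kappa_n^{-1}G_2(\infty,\lambda/b_n)=m_{\lambda/b_n}(2)/\Phi_n(\lambda)\to1\qquad(\lambda>0).$$
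Subtracting the cases $\lambda=1$ and $\lambda=2$ shows that the expected time spent in $[\delta b_n,Mb_n]$ is $o(n)$, for all $0<\delta<M$. Together with (23), this shows that the expected time spent below $Mb_n$ is $o(n)$ for every $M$.

So, with probability tending to one, the perimeter exceeds $M^2b_n$ before time $\varepsilon n$. By Lemma 6 it then returns below $Mb_n$ with probability at most $\mathbb P(B\le1/M)+o(1)$. Hence $l_{\lfloor\varepsilon n\rfloor}/b_n\to\infty$ in probability for every $\varepsilon>0$. By a diagonal argument, $l_{k_n}/b_n\to\infty$ in probability for some $k_n=o(n)$.

**Part (b), volume.** Suppose $x_n/b_n\to\infty$. By (12), $\max_{i\le Tn}|S_i|/x_n\to0$ in probability. So the density of $\mathbb P_{x_n}$ with respect to the free walk, up to time $Tn$, tends to $1$ in probability. By Scheffé's lemma, the total variation distance between the two laws tends to zero.

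Apply this after time $k_n$. By domination, $V_{k_n}/v_n\to0$ in probability. Proposition 8 with $\chi=1$ and $\psi(\lambda)=\lambda$ now shows that the rescaled volume converges to the subordinator with exponent $\int_0^pdu/(2\sqrt u)=\sqrt p$.

**Part (b), the uniform limit.** Since $l_n/b_n\to\infty$, (9) gives $\Phi_{\mathbf q}(1/b_n)G_2(n,1/b_n)\to1$. On the other hand, split the sum defining $G_2(n,0)$ at level $Mb_n$, and apply (9) with $\lambda=1/(M^2b_n)$. This gives
$$G_2(n,0)\le\frac{e^{1/M}}{\Phi_{\mathbf q}(1/(M^2b_n))}+\frac{Cn}{\sqrt{Mb_n}}.$$
Letting $n\to\infty$ and then $M\to\infty$, we get $\limsup_n\Phi_{\mathbf q}(1/b_n)G_2(n,0)\le1$. By monotonicity,
$$\Phi_{\mathbf q}(1/b_n)\,G_2(n,\lambda)\to1\qquad\text{uniformly for }0\le\lambda\le1/b_n.$$

Fix $u\in(0,1)$ and let $R_n=R_n(u)$ be as above. Slow variation gives $R_n/b_n\to\infty$. So for every $z>0$, (9) yields
$$\mathbb E[1-m_{z/R_n}(l_n)]=\Phi_{\mathbf q}(z/R_n)\,G_2(n,z/R_n)+o(1)\to u.$$
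Any subsequential limit $\ell\in[0,\infty]$ in law of $l_n/R_n$ thus satisfies $\mathbb E[1-e^{-zB\ell}]=u$ for all $z>0$. Letting $z\to0$ and $z\to\infty$ gives $\mathbb P(\ell=\infty)=u$ and $\mathbb P(\ell=0)=1-u$. Hence $\mathbb P(l_n\ge R_n)\to u$, which is the claimed convergence to the uniform law. ∎
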